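\documentclass[12pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\FPdim}{\mathrm{FPdim}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\CC}{\mathbb{C}}

\title{Classifying integral Grothendieck rings up to rank 5 by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alekseyev, Bruns, Dong and Palcoux determined the Grothendieck rings of the integral fusion categories of rank at most $5$, by means of computer enumerations of Egyptian fractions, fusion rings and induction matrices. We give a short proof of their theorem which uses no computer.

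We sort the categories by their number of invertible objects. Character orthogonality settles every case except the one in which there are nontrivial invertible objects and they fix all non-invertible simple objects. For that case, a single proposition describes a large part of the Drinfeld center, and the first two Frobenius--Schur indicators then give all the required exclusions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The ground field is $\CC$ throughout.

\subsection{Small ranks in the literature}
A fusion category is \emph{integral} if the Frobenius--Perron dimensions of its objects are integers. The basic example is $\Rep(H)$ for a finite group $H$, whose rank is the number of conjugacy classes of $H$. Landau \cite{La03} bounded $|H|$ in terms of this number by writing the class equation as an Egyptian fraction, and the groups with at most five classes are listed in Burnside's book \cite{Bu11}.

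Pivotal fusion categories of rank $3$ were classified by Ostrik \cite{Os15}. The possible fusion rules in rank $4$ were recently found by Dong, Palcoux and Plessis \cite{DPP}, with computer assistance. In the integral case, Alekseyev, Bruns, Dong and Palcoux \cite{ABDP} reached rank $5$. Their theorem is the subject of this paper.

\subsection{Egyptian fractions and twists}
As in \cite{ABDP}, we start from the fact that the formal codegrees are divisors of the global $\FPdim$ whose reciprocals sum to $1$. We never list all such Egyptian fractions. A character of small codegree has very few nonzero values, and orthogonality then determines the other characters.

The categorical input comes from traces of twists on objects induced to the Drinfeld center. This method is due to Ostrik \cite{Os15} and rests on the work of Ng and Schauenburg \cite{NS07}. The closest earlier instance of \S\ref{sec:ind} is the study of near-group categories in the appendix to \cite{Os15}, by Nikshych and Ostrik. The triangle inequality for the second indicator is exploited in \cite[\S3]{DPP} and \cite{DPW}, and \cite[\S3]{DPP} also lifts an involution to the center under certain numerical hypotheses. Schopieray studied the related fixed-point-free automorphisms in \cite{Sc23}. He observed in \cite{Sc26} that a formal codegree $2$ produces an involution fixing all the other nontrivial simple objects, and he excluded the simultaneous occurrence of the codegrees $2,3,7$.

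\subsection{Computer vs.\ hand}
The proof in \cite{ABDP} passes by computer from $114$ Egyptian fractions to $219$ types, $36$ fusion rings and $29$ candidates. Twelve candidates are then removed using computed induction matrices, together with further results such as the classifications of premodular categories of ranks $4$ and $5$.

The proof below contains all of its calculations. It uses no result of \cite{ABDP} and no earlier classification of fusion categories. The general facts on which it depends are stated in \S\ref{sec:basics}.

\subsection{Classification results}
We write $D_m$ for the dihedral group of order $2m$, and $F_5=C_5\rtimes C_4$ for the Frobenius group of order $20$.

\begin{theorem}[{\cite[Theorem 1.1]{ABDP}}]\label{thm:main}
Every integral fusion category of rank at most $5$ has the same fusion rules as one of the following:
\begin{itemize}
\item $\Rep(H)$, where $H$ is one of $C_1$, $C_2$, $C_3$, $C_4$, $C_5$, $C_2^2$, $S_3$, $S_4$, $D_4$, $D_5$, $D_7$, $F_5$, $C_7\rtimes C_3$, $A_4$, $A_5$;
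\item a Tambara--Yamagami category on $C_4$ \cite{TY98};
\item the variant of $\Rep(S_4)$ in \cite[\S4.4]{LPR22}, which has the same dimensions $1,1,2,3,3$ but different fusion rules.
\end{itemize}
\end{theorem}

Most of the potential counterexamples are removed at once by the next statement, which holds in every rank. It is an analogue of the classical fact that a finite group with a self-centralizing involution has an abelian subgroup of index $2$.

\begin{theorem}\label{thm:two}
Let $\mC$ be an integral fusion category with commutative Grothendieck ring and exactly two invertible objects $\one,g$. Suppose that $g\otimes X\cong X$ for every non-invertible simple object $X$. Then every such $X$ is self-dual and has dimension $2$.
\end{theorem}

\subsection{Organization}
\paragraph*{\S\ref{sec:basics} -- Grothendieck rings.} We state the known results that we need on the center and on formal codegrees.

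\paragraph*{\S\ref{sec:ind} -- Induction of fixed objects.} We describe the objects induced to the center when the invertible objects fix all the other simple objects.

\paragraph*{\S\ref{sec:excl} -- Exclusions via twists.} We deduce Theorem~\ref{thm:two} and exclude four individual fusion rings.

\paragraph*{\S\ref{sec:class} -- Up to rank 5.} We prove Theorem~\ref{thm:main}.

\section{Grothendieck rings}\label{sec:basics}

This section collects standard material, on the center in \S\ref{sub:center} and on characters in \S\ref{sub:codeg}. A general reference is \cite{EGNO15}.

\subsection{Basics}\label{sub:center}
Let $\mC$ be an integral fusion category of rank $r$, with Grothendieck ring $R$. Write $d_U=\FPdim(U)$ and $[U:V]=\dim\Hom(U,V)$. Put $N=\sum_X d_X^2$, where $X$ runs over the simple objects. We identify objects with their classes in the Grothendieck ring. Let $F\colon\mZ(\mC)\to\mC$ be the forgetful functor and $I$ its adjoint, so that $[F(B):X]=[I(X):B]$.

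\begin{enumerate}
\item[(Z1)] The category $\mC$ has a spherical structure with dimensions $d_X$ \cite[Propositions 8.23, 8.24]{ENO05}, and $\mZ(\mC)$ is modular of dimension $N^2$ \cite{Mu03a}. Its twists $\theta_B$ are roots of unity. Let $Ns_{A,B}$ be the trace of the double braiding of the simple objects $A,B$. The matrix $s$ is symmetric and unitary, and $Ns_{A,B}/d_B$ is an algebraic integer.

\item[(Z2)] We have $FI(X)=\sum_W WXW^*$, where $W$ runs over the simple objects of $\mC$ \cite[Proposition 5.4]{ENO05}. In particular $d_{I(X)}=Nd_X$.

\item[(Z3)] For an object $U$ of $\mZ(\mC)$ put
\[
\tau_m(U)=\sum_{B\text{ simple}}[U:B]\,d_B\,\theta_B^m ,\qquad\text{so that }|\tau_m(U)|\le d_U .
\]
All simple summands of $I(\one)$ have twist $1$. For a simple $X\neq\one$,
\[
\tau_1(I(X))=0,\qquad \tau_2(I(X))=N\nu(X),
\]
where the Frobenius--Schur indicator $\nu(X)$ is $\pm1$ if $X$ is self-dual and $0$ otherwise. See \cite[Theorem 4.1]{NS07} and \cite[Theorem 2.5]{Os15}.

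\item[(Z4)] The simple summands $A_E$ of $I(\one)$ are indexed by the irreducible representations $E$ of the semisimple algebra $R\otimes\CC$. The object $A_E$ has multiplicity $\dim E$, and its dimension divides $N$. If $E$ is a character $\chi\colon R\to\CC$, with \emph{formal codegree} $f_\chi=\sum_X|\chi(X)|^2$, then
\[
d_{A_\chi}=\frac{N}{f_\chi},\qquad s_{A_\chi,B}=\frac{\chi(F(B))}{f_\chi}.
\]
The character $d=\FPdim$ has $f_d=N$ and $A_d=\one$. See \cite[Theorem 2.13 and Corollary 2.14]{Os15} and the definition of $A_E$ preceding them.

\item[(Z5)] Let $J\neq\one$ be an invertible object of $\mZ(\mC)$ with $J^2=\one$ and $\theta_J=1$. The simple objects $B$ having trivial double braiding with $J$ satisfy $\sum d_B^2=N^2/2$ \cite[Theorem 3.2]{Mu03b}. Their twists are twists of the modularization of the subcategory that they span, which is a modular category of dimension $N^2/4$ \cite{Br00,Mu00}. In a modular category of dimension $D$, the order of every twist divides the algebraic integer $D^{5/2}$ \cite{Et02}. Hence, if $N/2$ is an odd integer, these $\theta_B$ have odd order.
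\end{enumerate}

\subsection{Formal codegrees}\label{sub:codeg}
The following is a special case of a known result (see \cite[\S9]{ABDP}).

\begin{lemma}\label{lem:comm}
If $r\le5$ then $R$ is commutative.
\end{lemma}
\begin{proof}
Otherwise $R\otimes\CC\cong\CC\oplus M_2(\CC)$ and $r=5$. By (Z4), $N=d_{I(\one)}=1+2d_A$ for some $A$ with $d_A\mid N$. So $N=3<r$, which is absurd.
\end{proof}

From now on $R$ is commutative. It has $r$ characters, their values are algebraic integers, and $\chi(X^*)=\overline{\chi(X)}$. The character table determines the fusion rules. For characters $\chi,\psi$ and simple objects $X,Y$, the orthogonality relations read
\begin{equation}\label{eq:orth}
\sum_X\chi(X)\overline{\psi(X)}=\delta_{\chi,\psi}f_\chi,\qquad
\sum_\chi\frac{\chi(X)\overline{\chi(Y)}}{f_\chi}=\delta_{X,Y}.
\end{equation}
In particular
\begin{equation}\label{eq:egypt}
\sum_\chi\frac1{f_\chi}=1,
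\end{equation}
where each $f_\chi$ is an integer dividing $N$, by (Z4). A Galois conjugate of a character is a character with the same codegree. So \emph{a character whose codegree is not repeated is integer valued}. Finally, (Z2) gives $\chi(FI(X))=f_\chi\,\chi(X)$, and therefore
\begin{equation}\label{eq:gram}
[I(X):I(Y)]=[FI(X):Y]=\sum_\chi\chi(X)\overline{\chi(Y)}.
\end{equation}

\section{Induction of fixed objects}\label{sec:ind}

Let $G$ be the group of invertible objects of $\mC$. Put $n=|G|$ and $\Gamma=\sum_{g\in G}g$. In this section the rank is arbitrary, and we assume that
\begin{equation}\label{eq:fix}
1<n<r,\qquad gX=X\ \text{ for all $g\in G$ and all non-invertible simple $X$.}
\end{equation}
We isolate a vanishing condition in \S\ref{sub:van} and draw its consequences in \S\ref{sub:lift}.

\subsection{A vanishing condition}\label{sub:van}
By \eqref{eq:fix}, a character of $R$ that is nontrivial on $G$ vanishes on the non-invertible simple objects. Conversely, a nontrivial character of $G$ extends by zero to a character of $R$, because a product of non-invertible simple objects contains all $g\in G$ with the same multiplicity.

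Let $\Lambda$ be the set of these $n-1$ characters. They have codegree $n$, so $M=N/n$ is an integer, $M>1$, and $d_{A_\lambda}=M$ for $\lambda\in\Lambda$. Let $\Phi$ be the set of the remaining characters other than $d$. They are trivial on $G$, and $|\Phi|=r-n\ge1$. Consider the condition
\begin{equation}\label{eq:star}
s_{A_\lambda,A_\varphi}=0\qquad\text{for all }\lambda\in\Lambda,\ \varphi\in\Phi .
\end{equation}

\begin{lemma}\label{lem:star}
Condition \eqref{eq:star} holds if $f_\varphi$ is prime to $n$ for all $\varphi\in\Phi$. It also holds if $n=2$.
\end{lemma}
\begin{proof}
The first case is Burnside's vanishing argument (compare \cite[\S7]{ENO11}). By (Z4),
\[
s_{A_\lambda,A_\varphi}=\frac{\lambda(F(A_\varphi))}{n}=\frac{\varphi(F(A_\lambda))}{f_\varphi},
\]
so this number is an algebraic integer. Its conjugates have the form $s_{A_\mu,A_\varphi}$ with $\mu\in\Lambda$. They have modulus less than $1$, since $s$ is unitary and $s_{A_\mu,\one}\neq0$. Hence it is zero.

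Now let $G=\{\one,g\}$ and $\Lambda=\{\lambda\}$. Note that $N\ge6$. For a simple object $B$ of $\mZ(\mC)$ put
\[
u_B=2s_{A_\lambda,B}=\lambda(F(B))=[I(\one):B]-[I(g):B].
\]
We have $\sum u_B^2=4$ and $u_\one=1$, so every $u_B$ lies in $\{0,\pm1\}$ and exactly four are nonzero. By (Z2) and (Z3),
\[
\sum_B u_Bd_B=0,\qquad \sum_B u_Bd_B\theta_B=N,\qquad \sum_\chi u_{A_\chi}=\lambda(FI(\one))=2 .
\]
The first two equations show that one of the four objects has nontrivial twist, so it is not of the form $A_\chi$. By the third, exactly two of the $u_{A_\chi}$ are then nonzero, namely $u_\one=u_{A_\psi}=1$ for some $\psi\ne d$.

If $B$ is not a summand of $I(\one)$ then $u_B\le0$. The first two equations therefore give
\[
N\le\sum_B|u_B|\,d_B=2\Bigl(1+\frac N{f_\psi}\Bigr),\qquad\text{whence}\qquad f_\psi\le\frac{2N}{N-2}\le3 .
\]
But $f_\psi/2=f_\psi\, s_{A_\psi,A_\lambda}=\psi(F(A_\lambda))$ is an algebraic integer, so $f_\psi=2$. By \eqref{eq:egypt}, only one codegree equals $2$. Thus $\psi=\lambda$, and $u_{A_\varphi}=0$ for all $\varphi\in\Phi$.
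\end{proof}

\subsection{Lifting the invertible objects}\label{sub:lift}

\begin{proposition}\label{prop:key}
Assume \eqref{eq:fix} and \eqref{eq:star}. Let $X$ be a non-invertible simple object of $\mC$, and let $t$ be the number of elements of order $2$ in $G$.
\begin{enumerate}
\item[(a)] For $\varphi\in\Phi$, the object $F(A_\varphi)$ contains each $g\in G$ exactly once.
\item[(b)] Each $g\in G$ equals $F(\hat g)$ for a unique invertible object $\hat g$ of $\mZ(\mC)$, and $\theta_{\hat g}=1$.
\item[(c)] The $n(n-1)$ simple objects $\hat gA_\lambda$, for $g\in G$ and $\lambda\in\Lambda$, are distinct. The object $\hat gA_\lambda$ has dimension $M$ and twist $\lambda(g)$, and it occurs $d_X/n$ times in $I(X)$.
\item[(d)] Let $I_0(X)$ be obtained from $I(X)$ by deleting all the summands in \textup{(c)}. Then
\[
d_{I_0(X)}=Md_X,\qquad \tau_1(I_0(X))=0,\qquad \tau_2(I_0(X))=N\nu(X)-tMd_X .
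\]
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Condition \eqref{eq:star} says that $g\mapsto[F(A_\varphi):g]$ is orthogonal to all nontrivial characters of $G$. So this function is constant, and its value at $\one$ is $1$.

(b) By (a), $I(g)=\sum_{\varphi\in\Phi}A_\varphi+K(g)$, where $K(g)$ contains no $A_\varphi$. For $g,h\in G$, formula \eqref{eq:gram} gives $[I(g):I(h)]=r-n+n\delta_{g,h}$. Since $K(\one)=\one+\sum_\lambda A_\lambda$, we get
\[
[K(g):K(h)]=n\delta_{g,h},\qquad d_{K(g)}=d_{K(\one)}=1+(n-1)M .
\]
Let $B$ be a simple summand of $K(g)$, of multiplicity $k_B$. Then $g$ is the only invertible summand of $F(B)$, so $s_{A_\lambda,B}=k_B\lambda(g)/n$. By (Z1), $d_B$ divides $k_BM$. Now
\[
\sum_B k_B(k_BM-d_B)=nM-d_{K(g)}=M-1>0,
\]
and each nonzero term on the left is at least $k_B^2M/2$. So there is exactly one nonzero term, and it has $k_B=1$ and $d_B=1$. Call this object $\hat g$. It is the only invertible summand of $I(g)$, which proves uniqueness.

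The double braiding of $\hat g$ with $A_\chi$ is the scalar $Ns_{A_\chi,\hat g}/d_{A_\chi}=\chi(g)$. Hence
\begin{equation}\label{eq:twist}
\theta_{\hat gA_\chi}=\chi(g)\,\theta_{\hat g}.
\end{equation}
Take $\chi=\varphi\in\Phi$. By (a), $F(\hat gA_\varphi)$ contains $\one$, so $\hat gA_\varphi$ is a summand of $I(\one)$ and has twist $1$. Thus $\theta_{\hat g}=1$.

(c) The only invertible summand of $F(\hat gA_\lambda)$ is $g$, so these objects are distinct. Their twists are given by \eqref{eq:twist}. The element $\Gamma\cdot F(A_\lambda)$ of $R$ is killed by every character in $\Lambda$, and by every character in $\Phi$ because of \eqref{eq:star}. By \eqref{eq:orth} it is proportional to $\sum_Wd_WW$. It has dimension $nM=N$, so it is equal to this sum. The coefficient of $X$ gives $n\,[F(A_\lambda):X]=d_X$, and multiplication by $g$ does not change this multiplicity.

(d) The deleted part has dimension $(n-1)Md_X$. Its contribution to $\tau_m$ is
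\[
\frac{Md_X}{n}\sum_{\lambda\in\Lambda}\sum_{g\in G}\lambda(g)^m ,
\]
which is $0$ for $m=1$ and $tMd_X$ for $m=2$. Now apply (Z2) and (Z3).
\end{proof}

\section{Exclusions via twists}\label{sec:excl}

We apply Proposition~\ref{prop:key} with $n=2$, $4$ and $3$ in turn, keeping the notation of \S\ref{sec:ind}.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We may assume that $r>2$. By Lemma~\ref{lem:star}, Proposition~\ref{prop:key} applies. Every non-invertible simple $X$ has even dimension by (c), so $M=1+\frac12\sum_Xd_X^2$ is odd.

By (b), $\hat g^2=\one$ and $\theta_{\hat g}=1$. Multiplication by $\hat g$ exchanges $A_\lambda$ and $\hat gA_\lambda$, whose twists are $1$ and $-1$. So both objects have nontrivial double braiding with $\hat g$. Their squared dimensions add up to $2M^2=N^2/2$. By (Z5), all the other simple objects of $\mZ(\mC)$ have trivial double braiding with $\hat g$, and their twists have odd order.

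As in \cite[\S8]{NS07}, choose a Galois automorphism $\sigma$ that squares all these twists. Then (d) gives
\[
N\nu(X)-Md_X=\tau_2(I_0(X))=\sigma\bigl(\tau_1(I_0(X))\bigr)=0 .
\]
Hence $d_X=2\nu(X)$, so $\nu(X)=1$ and $d_X=2$.
\end{proof}

The next lemma is a special case of a theorem of Siehler \cite{Si03}.

\begin{lemma}\label{lem:klein}
There is no integral fusion category of rank $5$ with $G=C_2^2$ and a simple object $X$ of dimension $4$.
\end{lemma}
\begin{proof}
Here \eqref{eq:fix} holds, with $N=20$, $M=5$ and $t=3$. By \eqref{eq:egypt}, the only character in $\Phi$ has codegree $5$, so Proposition~\ref{prop:key} applies. Then $I_0(X)$ has dimension $20$, whereas $|\tau_2(I_0(X))|=|20\nu(X)-60|\ge40$.
\end{proof}

\begin{lemma}\label{lem:three}
There is no integral fusion category of rank $5$ with $G=C_3$, with non-invertible simple objects $X,Y$ and $\Phi=\{\varphi,\varphi'\}$, whose data form a row of the following table.
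\[
\begin{array}{c|c|c|c|c|c}
 & (d_X,d_Y) & N & (\varphi(X),\varphi(Y)) & (\varphi'(X),\varphi'(Y)) & (f_\varphi,f_{\varphi'})\\ \hline
\textup{(i)} & (6,9) & 120 & (1,-1) & (-2,1) & (5,8)\\
\textup{(ii)} & (3,6) & 48 & (-1,0) & (3,-2) & (4,16)\\
\textup{(iii)} & (3,12) & 156 & (-1,0) & (3,-1) & (4,13)
\end{array}
\]
\end{lemma}
\begin{proof}
The objects $X,Y$ have different dimensions, so they are self-dual and fixed by $G$. The codegrees of $\varphi,\varphi'$ are prime to $3$, so Proposition~\ref{prop:key} applies, with $t=0$.

By \eqref{eq:gram}, $X$ occurs $d_X+\varphi(X)+\varphi'(X)$ times in $FI(\one)$. Each of the two objects $A_\lambda$ accounts for $d_X/3$ of these. Hence
\begin{equation}\label{eq:count}
[F(A_\varphi):X]+[F(A_{\varphi'}):X]=1,\ 3,\ 3
\end{equation}
in cases (i), (ii), (iii) respectively. The object $F(A_{\varphi'})$ has dimension $15$, $3$, $12$, and its invertible part is $\Gamma$ by (a). This forces
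\[
F(A_{\varphi'})=\Gamma+2X,\quad \Gamma,\quad \Gamma+3X .
\]

(i) This already contradicts \eqref{eq:count}.

(ii) By \eqref{eq:count}, $I_0(X)$ contains $3A_\varphi$, which has dimension $36$ and twist $1$. Since $I_0(X)$ has dimension $48$, its trace $\tau_1$ cannot vanish, contrary to (d).

(iii) By \eqref{eq:count} and (a), $F(A_\varphi)=\Gamma+3Y$, of dimension $39$. By (d), $I_0(X)$ has dimension $156$ and $\tau_2(I_0(X))=\pm156$. So $\theta^2$ is constant on $I_0(X)$. This constant is $1$, because $A_{\varphi'}$ is a summand.

Let $B$ run over the simple summands of $I_0(X)$ other than $A_{\varphi'}$. Note that $A_\varphi$ is not among them. Let $x_B,y_B$ be the multiplicities of $X,Y$ in $F(B)$. The corresponding multiplicities are $(1,4)$ for each of the six objects $\hat gA_\lambda$, and $(3,0)$ for $A_{\varphi'}$. Formula \eqref{eq:gram} gives $[I(X):I(X)]=19$ and $[I(X):I(Y)]=33$, so
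\[
\sum x_B^2=19-6-9=4,\qquad \sum x_By_B=33-24=9 .
\]
By Cauchy--Schwarz, the integer $\sum y_B^2$ is at least $81/4$, hence at least $21$. The part of $I_0(Y)$ on which $\theta^2=1$ contains $3A_\varphi+\sum y_BB$, so its dimension is at least
\[
3\cdot39+\sum y_B(3x_B+12y_B)\ge117+27+252=396 .
\]
Since $I_0(Y)$ has dimension $624$, part (d) gives
\[
156\,\nu(Y)=\tau_2(I_0(Y))\ge396-(624-396)=168,
\]
which is impossible.
\end{proof}

\begin{remark}
In \cite[\S5]{ABDP}, case (ii) is treated by de-equivariantizing the center and bounding an adjoint subcategory. We were unable to follow the last step of that argument, since the properties used there seem to be shared by the center of $\Rep(C_2^4\rtimes C_3)$. The proof above is independent of it.
\end{remark}

\section{Up to rank 5}\label{sec:class}

This section proves Theorem~\ref{thm:main}. Let $r\le5$, so that $R$ is commutative by Lemma~\ref{lem:comm}. If $n=r$, then $R$ is the group ring of one of $C_1,\dots,C_5,C_2^2$, which is also the character ring of that group. So we assume $n<r$, and treat $n=1,2,3,4$ in turn.

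\subsection{One invertible object}\label{sub:one}

\begin{lemma}\label{lem:small}
Suppose that $n=1$ and $\chi\ne d$. Then $f_\chi\ge3$. If $f_\chi=3$, then $\chi$ is nonzero on exactly two simple objects other than $\one$, and its values there are $1$ and $-1$.
\end{lemma}
\begin{proof}
Suppose that $\chi(X)\neq0$. By the inequality of arithmetic and geometric means, the mean of $|\chi'(X)|^2$ over the Galois conjugates $\chi'$ of $\chi$ is at least $1$, with equality only if $|\chi(X)|=1$. So $\chi$ is nonzero on at most $f_\chi-1$ simple objects $X\ne\one$. If there are exactly $f_\chi-1$ of them, these values have modulus $1$.

Orthogonality with $d$ reads $\sum_{X\neq\one}d_X\chi(X)=-1$. As $-1/d_X$ is not an algebraic integer, there are at least two nonzero terms, and $f_\chi\ge3$. If $f_\chi=3$ there are exactly two, with values of modulus $1$. If one value $\chi(X)$ were not real, the other would be $\chi(X^*)$, and $\chi(X)+\chi(X^*)=-1/d_X$ is again impossible. So both values are $\pm1$, and the same equation shows that their signs differ.
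\end{proof}

Let $f_1\le\dots\le f_{r-1}$ be the codegrees of the characters $\chi_1,\dots,\chi_{r-1}$ other than $d$. Then
\[
f_i\ge3,\qquad \sum_i\frac1{f_i}=1-\frac1N,\qquad N\ge1+4(r-1).
\]
If $r\le3$, the sum is at most $2/3$. If $r=4$ it is at most $11/12$, being less than $1$. Both contradict the bound on $N$, so $r=5$.

The sum now exceeds $4/5$, so $f_1\in\{3,4\}$. Since $N-1$ is a sum of four squares, each at least $4$, either $N\in\{17,22\}$ or $N\ge27$. As $f_1\mid N$, we get $N\ge27$, that is,
\begin{equation}\label{eq:window}
\frac{26}{27}\le\frac1{f_1}+\frac1{f_2}+\frac1{f_3}+\frac1{f_4}<1 .
\end{equation}
If $f_1=4$ the sum is at most $19/20$, which is too small. So $f_1=3$.

\subsubsection*{The case $f_2=3$}
By Lemma~\ref{lem:small} and the orthogonality of $\chi_1$ and $\chi_2$, we can order the basis as $(\one,Y,Z,U,V)$ so that
\[
\chi_1=(1,1,-1,0,0),\qquad \chi_2=(1,-1,0,1,0).
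\]
Every other character is orthogonal to these two. So it has the form $(1,y,y+1,y-1,v)$, with codegree $3+3|y|^2+|v|^2$. In particular $d=(1,a,a+1,a-1,e)$ with $a\ge3$.

By \eqref{eq:window} we have $8/27\le1/f_3+1/f_4<1/3$. Thus $3<f_3\le6$ and $f_3<f_4$, so $\chi_3$ is integer valued. Its parameters satisfy $3y^2+v^2\le3$ and, by orthogonality with $d$, $3+3ay+ev=0$. This forces $y=0$, $v=-1$ and $e=3$.

Let $p,q,w$ be the multiplicities of $Y,Z,U$ in $VV^*$. Applying $\chi_2$ and $\chi_1$ gives $p=1+w\ge1$ and $q=1+p\ge2$. Hence $9=e^2\ge1+a+2(a+1)\ge12$, a contradiction.

\subsubsection*{The case $f_2\ge4$}
Now \eqref{eq:window} leaves only $(f_2,f_3,f_4)=(4,4,7)$ and $(4,5,5)$. The first gives $N=42$, which is not divisible by $4$. So the codegrees are $60,3,4,5,5$. The only way to write $59$ as a sum of four squares, each at least $4$, is $9+9+16+25$. Thus $d=(1,3,3,4,5)$.

The characters $\chi_1,\chi_2$ are integer valued, with values in $\{0,\pm1\}$. For $X\neq\one$, the second relation in \eqref{eq:orth} gives
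\[
d_X+20\chi_1(X)+15\chi_2(X)+12\bigl(\chi_3(X)+\chi_4(X)\bigr)=0 .
\]
The bracket is a rational algebraic integer, so $\chi_1(X)\equiv d_X\pmod 3$ and $\chi_2(X)\equiv d_X\pmod 4$. Therefore
\[
\chi_1=(1,0,0,1,-1),\qquad\chi_2=(1,-1,-1,0,1).
\]
By orthogonality with $d,\chi_1,\chi_2$, each of $\chi_3,\chi_4$ has the form $(1,x,x',-1,0)$ with $x+x'=1$. Its codegree gives $|x|^2+|x'|^2=3$. The two objects of dimension $3$ are not dual to each other, since $|x|^2=3/2$ is not an algebraic integer. So $x,x'$ are real, and they equal $(1\pm\sqrt5)/2$. This is the character table of $A_5$.

\subsection{Two invertible objects}\label{sub:twoinv}
Let $G=\{\one,g\}$.

\subsubsection*{The case where $g$ fixes every non-invertible simple object}
By Theorem~\ref{thm:two}, these objects $X_1,\dots,X_k$, with $k\le3$, are self-dual of dimension $2$. Hence $X_i^2=\one+g+X_{\pi(i)}$ for some map $\pi$. For $i\ne j$, the product $X_iX_j$ is a sum of two simple objects of dimension $2$. It contains $X_i$ once if $\pi(i)=j$, and not at all otherwise.

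If $k=1$, these are the fusion rules of $\Rep(S_3)$. If $k=2$, then necessarily $X_1X_2=X_1+X_2$ and $\pi$ is the transposition, which gives $\Rep(D_5)$.

Let $k=3$ and put $m=[X_1X_2:X_3]$, which is symmetric in the three indices. For each pair $i\ne j$, exactly $2-m$ of the two relations $\pi(i)=j$ and $\pi(j)=i$ hold. At most three such relations hold in total, so $m\in\{1,2\}$. If $m=2$, then $\pi$ is the identity and
\[
X_1^2X_2=2X_2+2X_3\ne4X_2=X_1(X_1X_2).
\]
So $m=1$ and $\pi$ is a $3$-cycle. This determines all products and gives $\Rep(D_7)$.

\subsubsection*{The case where $X'=gX\neq X$ for some non-invertible simple $X$}
There is at most one further non-invertible simple object $Y$. If it exists, it is fixed by $g$ and self-dual. We can write
\[
XX^*=\one+mY+aX+a'X' .
\]
Without $Y$, this would give $d_X\mid1$. So $r=5$.

The $(-1)$-eigenspace of $g$ on $R$ has rank $2$, so exactly two characters satisfy $\chi(g)=-1$. Such a character vanishes on $Y$, and $x=\chi(X)$ satisfies $|x|^2=1+(a-a')x$. Its codegree $2+2|x|^2$ is an integer. If $a\neq a'$, then $x$ is rational, hence an integer dividing $1$, and the equation gives $a=a'$ after all. So $a=a'$ and $|x|=1$, and both characters have codegree $4$.

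Thus $4$ divides $N=2+d_Y^2+2d_X^2$. So $d_Y$ is even, $d_X$ is odd, and $N\ge24$. The two remaining codegrees $c\le c'$ satisfy $1/c+1/c'+1/N=1/2$. With $N\ge24$, the solutions are $(3,7,42)$ and $(3,8,24)$, and only the second has $4\mid N$. Hence $d_Y=2$ and $d_X=3$.

Counting dimensions gives $Y^2=\one+g+Y$. So $YX$ does not contain $Y$. Being $g$-invariant, it equals $X+X'$. Then $m=1$ and
\[
XX^*=\one+Y+X+X' .
\]
All products are now determined by the choice of $X^*\in\{X,X'\}$. The choice $X^*=X$ gives $\Rep(S_4)$. There is only one other ring, so it is that of the variant in \cite[\S4.4]{LPR22}.

\subsection{Three invertible objects}\label{sub:threeinv}
The group $G=C_3$ acts on at most two non-invertible simple objects, so \eqref{eq:fix} holds. If $r=4$, then $X^2=\Gamma+kX$ with $d_X(d_X-k)=3$. So $d_X=3$ and $k=2$, which gives $\Rep(A_4)$.

Let $r=5$, with non-invertible simple objects $X,Y$ of dimensions $a,b$. Since $3$ divides $N=3+a^2+b^2$, it divides both $a$ and $b$. Let $\Phi=\{\varphi,\varphi'\}$, with codegrees $c\le c'$, and let $(x,y)$ and $(x',y')$ be their values on $(X,Y)$. By \eqref{eq:orth} and \eqref{eq:egypt},
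\begin{gather*}
\frac1c+\frac1{c'}+\frac1N=\frac13,\qquad c=3+|x|^2+|y|^2,\\
3+ax+by=3+ax'+by'=3+x\overline{x'}+y\overline{y'}=0 .
\end{gather*}

Suppose that $a=b=3$. Then $N=21$, and $c=c'=7$ because both divide $N$. So $x+y=-1$ and $|x|^2+|y|^2=4$. Real values would give $xy=-3/2$, which is not an algebraic integer. Hence $Y=X^*$, $y=\overline x$ and $x=(-1\pm\sqrt{-7})/2$. The same holds for $\varphi'$, and we obtain the character table of $C_7\rtimes C_3$.

Otherwise $N\ge48$, so $3<c\le6$ and $c<c'$. Then $\varphi$ is integer valued, and so is $\varphi'$, because the Galois group permutes $\Phi$. Since $1\le x^2+y^2\le3$ and $ax+by=-3$, there are two possibilities up to exchanging $X$ and $Y$.
\begin{itemize}
\item $(x,y)=(-1,0)$. Then $a=3$, $x'=3$ and $by'=-12$. So $b=6$ or $b=12$. These are rows (ii) and (iii) of Lemma~\ref{lem:three}.
\item $(x,y)=(1,-1)$. Then $b=a+3$, $c=5$ and $1/c'+1/N=2/15$. With $N\ge48$ this forces $c'=8$ and $N=120$. So $(a,b)=(6,9)$ and $(x',y')=(-2,1)$. This is row (i) of Lemma~\ref{lem:three}.
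\end{itemize}
All three are excluded by that lemma.

\subsection{Four invertible objects}\label{sub:four}
Here $r=5$, and the non-invertible simple object satisfies $X^2=\Gamma+kX$ with $d_X(d_X-k)=4$. So $(d_X,k)$ is $(2,0)$ or $(4,3)$. The first gives $\Rep(D_4)$ if $G=C_2^2$, and the Tambara--Yamagami fusion rules on $C_4$ if $G=C_4$. The second gives $\Rep(F_5)$ if $G=C_4$, and is excluded by Lemma~\ref{lem:klein} if $G=C_2^2$.

This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
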